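\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\K}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\hs}{\mathsf{h}}
\newcommand{\wt}{\widetilde}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\co}{\mathrm{co}}

\begin{document}
\title{Pointed Hopf algebras of cube-free dimension in characteristic $p$}
\author{Claude}
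\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the pointed Hopf algebras of cube-free dimension over an algebraically closed field of characteristic $p>0$, with no hypothesis on the coradical or on the generators. They form one family given by generators and relations, together with a second family when $p=2$. This extends the known classifications in dimension $p^2q$ and in square-free dimension. We also find all multiples $n$ of $p$ for which the pointed Hopf algebras of dimension $n$ are finite in number. Infinite families already occur in dimension $p^2q^2$.
\end{abstract}
\maketitle

\section{Introduction}
Throughout, the ground field $\K$ is algebraically closed and has characteristic $p>0$. We consider the problem of listing the pointed Hopf algebras over $\K$ of a fixed dimension $n$. When $p$ divides $n$, they need not be generated by group-like and skew-primitive elements, and few complete answers are known.

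Dimension $p^2$ was settled in \cite{W,WW}; for dimensions $p^3$ and $16$ see \cite{NW,X3}. S. Scherotzke \cite{S} treated rank one, assuming generation in degree one. R. Xiong \cite{X1} treated dimension $p^2q$ for a prime $q$. He also treated dimension $p^2m$, with $m$ square-free and prime to $p$, when the coradical is abelian. He left open the removal of these assumptions, and named $p^2q^2$ as the next case. More recently he settled the square-free dimensions \cite{X2}, and he refers there to further work of his on dimension $pq^2$.

We treat all cube-free dimensions and all groups. The \emph{index} of a pointed Hopf algebra $H$ is $\dim H/|G(H)|$. Group algebras count as pointed.

\begin{thm}[Theorem \ref{main}]\label{A}
A pointed Hopf algebra over $\K$ of cube-free dimension belongs to exactly one of the following families:
\begin{itemize}
\item[(i)] the Hopf algebras $H(U,\D)$ of Definition \ref{datum}, where $U$ is one of the Hopf algebras of index $1$, $p$ or $p^2$ listed in Definition \ref{base};
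\item[(ii)] for $p=2$, the Hopf algebras $\mathfrak E$ of Definition \ref{exc}.
\end{itemize}
All data of cube-free dimension occur. The isomorphisms are described in Theorems \ref{excthm} and \ref{iso}.
\end{thm}

The algebra $H(U,\D)$ is obtained from $U$ by adjoining any number of quantum lines, and the coproduct of $U$ is deformed in the process. As in \cite{X1}, the answer is expressed through finite groups, characters and a few scalars. When there are no quantum lines we obtain dimension $p^2m$ without the abelian hypothesis. We also find classes of dimension $p^2q$, for odd $q\mid p+1$, that are absent from the list in \cite{X1}; see Remark \ref{missing}.

The finiteness observed in \cite{X1} has the following exact range.

\begin{thm}[Theorem \ref{finite}]\label{B}
Let $p\mid n$. There are finitely many pointed Hopf algebras of dimension $n$ over $\K$, up to isomorphism, if and only if $n$ has no divisor of the form
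\[
p^3,\qquad pq^3,\qquad p^2q^2,\qquad pq^2r\ \text{ with }r\mid p-1,\qquad pq^2r^2s,
\]
where $p,q,r,s$ are distinct primes.
\end{thm}

In particular, Theorem \ref{A} covers every multiple of $p$ for which a finite list exists.

Like \cite{X1}, we use the Lifting Method \cite{AS1} and the cohomology of coalgebras \cite{SO}. The first difficulty is to exclude braidings with non-abelian support. Our divisibility lemma is a form of results of Gra\~na \cite{G}, Lochmann \cite{L} and Xiong \cite{X2}. It suffices in square-free dimension, but not when $p^2\mid n$. There we add a graded version of the rotation argument by which Kashina, Sommerh\"auser and Zhu \cite{KSZ} proved Cauchy's theorem for semisimple Hopf algebras. The second difficulty is to lift divided powers. The cocycles $\omega_i$ that govern them are familiar in characteristic zero; see \cite{SO,WZZ}. When they are absent, our construction is a quotient of a Hopf--Ore extension, as in \cite{P,KR}.

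Section \ref{pre} fixes notation, and Section \ref{diag} determines the diagrams. Section \ref{secexc} treats the diagrams peculiar to characteristic $2$, and Section \ref{secord} all the others. Section \ref{secmain} contains the main results.

\section{Preliminaries}\label{pre}
\subsection*{Conventions}
Groups are finite. We write $(n)_q=1+q+\dots+q^{n-1}$. For a root of unity $q\in\K$, set $N(q)=\ord q$ if $q\ne1$, and $N(1)=p$. Cube-free means divisible by the cube of no prime.

\subsection{Diagrams and Nichols algebras}
See \cite{AS2,M} for background. If $H$ is pointed with group $G$, then $\gr H=R\#\K G$. Here $R$ is the \emph{diagram}, and the Yetter--Drinfeld module $V=R(1)=\bigoplus V_g$ is the \emph{infinitesimal braiding}. The \emph{twist} of $V$ is the automorphism given by $\theta(v)=g\cdot v$ for $v\in V_g$. We write $[\ ,\ ]_c$ for the braided commutator and $\hs_V(T)$ for the Hilbert series of the Nichols algebra $\B(V)$. We use the following facts in finite dimension.
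\begin{itemize}
\item[(F1)] A Hopf algebra is free over every Hopf subalgebra \cite{NZ}. Hence $\dim\B(V)$ divides $\dim R$.
\item[(F2)] The graded dual $R^*$ is generated by $V^*$ \cite[\S2]{AS2}. The Hopf algebra $R^*\#\K G$ is pointed, has the same dimension as $H$, and its infinitesimal braiding is the space of primitive elements of $R^*$.
\item[(F3)] Let $V$ be of diagonal type with matrix $(q_{ij})$. Then $\B(V)$ has a PBW basis with multihomogeneous generators, whose degrees are called \emph{roots}. The height of a generator of degree $\beta$ is a multiple of $N(q_\beta)$, where $q_\beta=\prod q_{ij}^{\beta_i\beta_j}$ \cite{Kh}. For $i\ne j$, the element $k\alpha_i+\alpha_j$ is a root for $0\le k\le m$, where $m\ge0$ is minimal with $(m+1)_{q_{ii}}(1-q_{ii}^mq_{ij}q_{ji})=0$; see \cite{WH}.
\end{itemize}

\subsection{The Hochschild cohomology}
For $k\in G$ and $y\in H$, put
\[
\partial_ky=\Delta(y)-y\otimes1-k\otimes y,\qquad \Pp_k(H)=\ker\partial_k .
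\]
A \emph{$k$-cocycle} is an element $\Theta\in H\otimes H$ with $\Theta\otimes1+(\Delta\otimes\id)\Theta=k\otimes\Theta+(\id\otimes\Delta)\Theta$. Let $\mathrm H^2_k(H)$ be the space of $k$-cocycles modulo $\partial_kH$ \cite{SO,WZZ}. Let $\Sigma$ be a central subgroup of $G$ of order prime to $p$, acting by conjugation. Taking leading terms gives
\begin{equation}\label{H2}
\sum_k\dim \mathrm H^2_k(H)^\Sigma\le\sum_k\dim \mathrm H^2_k(\gr H)^\Sigma=\dim\Ext^2_{R^*}(\K,\K)^\Sigma .
\end{equation}
The space $\Ext^2_{R^*}(\K,\K)$ is dual to the space of minimal relations of $R^*$.

\subsection{Formulas in positive characteristic}
By Jacobson's formula \cite{J}, $(a+b)^p-a^p$ is a universal polynomial in the elements $(\ad a)^jb$, $j\geq0$. If these elements commute with each other, then
\begin{equation}\label{jac}
(a+b)^p=a^p+b^p+(\ad a)^{p-1}b .
\end{equation}
If $huh^{-1}=u+\beta(1-h)$ with $\beta\in\K$, then, by \cite[Corollary 4.10]{S} or \cite[\S2.5]{X1},
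\begin{equation}\label{adh}
(\ad u)^{p-1}h=\beta^{p-1}(h-h^p).
\end{equation}
Finally, $C(t_1,\dots,t_n)$ denotes the integral polynomial $\frac1p\big((\sum t_j)^p-\sum t_j^p\big)$.

\section{The diagrams}\label{diag}
\subsection{Divisors of the dimension of a Nichols algebra}
In this subsection $V$ is a Yetter--Drinfeld module over $G$ with $\dim\B(V)<\infty$. A \emph{part} of $V$ is a graded subspace that is stable under the subgroup generated by its support.

\begin{lem}[cf. \cite{G,L,X2}]\label{div}
Let $V'$ be a part of $V$ and $q$ an eigenvalue of $\theta$ on $V/V'$. Then $\hs_V=\hs_{V'}\cdot(N(q))_T\cdot m(T)$, where $m$ has non-negative integer coefficients. In particular, if $q,q'$ are two eigenvalues of $\theta$ on $V$, counted with multiplicity, then $N(q)N(q')$ divides $\dim\B(V)$.
\end{lem}
\begin{proof}
By (F1) for the bosonizations, $\B(V)$ is projective over the local algebra $\B(V')$, and hence free. So $M=\B(V)/V'\B(V)$ has Hilbert series $\hs_V/\hs_{V'}$.

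Choose $0\neq f\in V^*$, supported on one $V_g$, with $f(V')=0$ and $f\theta=qf$. Choose $y\in V_g$ with $f(y)=1$. The form $f$ extends to an operator $D$ on $\B(V)$ with
\[
D(ab)=aD(b)+D(a)(g\cdot b),\qquad Dg=qgD .
\]
Put $N=N(q)$. The $q$-Leibniz rule shows that $D^N$ is a skew derivation, so $D^N=0$. It also shows that $D^{N-1}(y^{N-1})$ is a non-zero scalar. Both $D$ and right multiplication by $y$ act on $M$. If $a\in M$ and $Da=0$, then $D^{N-1}(ay^{N-1})$ is a non-zero multiple of $a$. Hence $M$ is a free graded module over $\K[D]/(D^N)$.

For the last claim, take for $V'$ the span of a homogeneous $q'$-eigenvector.
\end{proof}

The next proof adapts the rotation argument of \cite{KSZ} to an injective resolution.

\begin{lem}\label{cauchy}
If $\theta=\id_V$, then every prime divisor of $\dim\B(V)$ divides $p|G|$.
\end{lem}
\begin{proof}
Let $\ell\nmid p|G|$ be a prime and $A=\B(V)\#\K G$. The antipode of $A$ is involutive, as one checks on generators. Hence the flip maps $(M\otimes M')^{\co}$ onto $(M'\otimes M)^{\co}$ for all right $A$-comodules $M,M'$. So the cyclic rotation $\sigma$ acts on $(M^{\otimes\ell})^{\co}$, with $\sigma^\ell=\id$.

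For graded $M$, let $\nu_M(T)\in\Z[\zeta_\ell][T]$ be the graded Brauer trace of $\sigma$, obtained by lifting eigenvalues to complex roots of unity. Since $\ell$ is prime, $\nu$ is additive on direct sums. Shifting $M$ by one degree multiplies $\nu_M$ by $T^\ell$.

Let $I^\bullet$ be the minimal graded injective resolution of $\K$, so that $I^j$ lies in degrees $\ge j$. For $g\in G$, the complex $I_g=\K_g\otimes I$ resolves the one-dimensional comodule $\K_g$. We have $\bigoplus_gI_g^j\cong Z_j\otimes A$ for graded vector spaces $Z_j$. By exactness, their Hilbert series satisfy $\sum(-1)^jZ_j(T)=1/\hs_V(T)$.

Let $\sigma$ act, with the Koszul sign, on the complex $\bigoplus_g(I_g^{\otimes\ell})^{\co}$. Only the summands $((I_g^j)^{\otimes\ell})^{\co}$ contribute to its alternating Brauer trace, each with sign $(-1)^j$. This trace is therefore $\nu_A(T)/\hs_V(T^\ell)$.

The cohomology of $(I_g^{\otimes\ell})^{\co}$ is $\Ext^\bullet(\K,\K_{g^\ell})$. It is also computed by each of the injective subresolutions $\K_g\otimes I_g^{\otimes(\ell-1)}$ and $I_g^{\otimes(\ell-1)}\otimes\K_g$, and $\sigma$ carries the first to the second. Thus $\sigma$ acts on cohomology as the autoequivalence $\K_{g^{-1}}\otimes-\otimes\K_g$ does. The order of this action divides both $\ell$ and $|G|$, so the action is trivial.

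Since $g\mapsto g^\ell$ is a bijection, the alternating trace equals the Euler characteristic of $\bigoplus_gI_g^{\co}$, which is $1/\hs_V(T)$. Therefore $\nu_A(T)\hs_V(T)=\hs_V(T^\ell)$, and $\nu_A(1)=1$. Modulo $1-\zeta_\ell$, we have $\nu_A(1)\equiv\dim(A^{\otimes\ell})^{\co}=(\dim A)^{\ell-1}$. Hence $\ell\nmid\dim A$.
\end{proof}

\subsection{The infinitesimal braiding}
From now on $H$ is pointed of cube-free dimension, and $G,R,V$ are as in Section \ref{pre}.

\begin{pro}\label{V}
We have $V=\K x_1\oplus\dots\oplus\K x_t\oplus W$ as Yetter--Drinfeld modules, with the following properties. The element $x_i$ has central degree $g_i$ and character $\chi_i$. The numbers $N_i=\ord\chi_i(g_i)$ are greater than $1$, square-free and pairwise coprime. Moreover $\theta|_W=\id$ and $\dim W\le2$, and $p\nmid|G|$ if $\dim W=2$. The support of $V$ generates an abelian group $\Gamma$ that acts diagonalizably on $V$.
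\end{pro}
\begin{proof}
The order of an eigenvalue $q\ne1$ of $\theta$ divides $|G|$. By Lemma \ref{div}, these eigenvalues are simple and have square-free, pairwise coprime orders. Their eigenspaces are the lines $\K x_i$. Let $W$ be the generalized $1$-eigenspace and $Q=\dim W$. If $Q\ge2$, then $p^2\mid\dim\B(W)$, so $p\nmid|G|$ and $\theta|_W=\id$. The elements of a conjugacy class of size at most $2$ commute. So it only remains to exclude $Q\ge3$.

Assume $Q\ge3$. By Lemma \ref{div}, a proper part of $W$ has dimension at most $1$, since otherwise $p^3\mid\dim\B(W)$. Every subspace of $W_g$ is a part, so $W$ has a basis $w_1,\dots,w_Q$ indexed by its support $X$.

Let $G_1=\langle X\rangle$, with centre $Z$. Unions of $G_1$-orbits give parts, so $G_1$ is transitive on $X$. Centralizers also give parts, so an element of $G_1$ commuting with two elements of $X$ lies in $Z$. Hence $|G_1/Z|=Qd$, where the order $d$ of a point stabilizer satisfies $d>1$ and $d\mid Q-1$.

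Let $\bar G$ be the image of $G_1$ in $\mathrm{GL}(W)$. The group $Z$ acts by scalars. For $g\in X$, the element $g^d\in Z$ fixes $W_g$, so it acts trivially. Thus determinants in $\bar G$ have order dividing $d$, and scalars in $\bar G$ have order dividing $Qd$. Write $\hs_W=(p)_T^2\,m(T)$ as in Lemma \ref{div}. We apply Lemma \ref{cauchy} over $\bar G$. Since $\dim H$ is cube-free, it shows that $m(1)$ is a square-free divisor of $Qd$.

On the other hand, the monomials $w_1^{n_1}\cdots w_Q^{n_Q}$ with $n_j<p$ are linearly independent. To see this, apply the operators $D$ dual to $w_Q,w_{Q-1},\dots$ in turn. Hence
\[
p^{Q-2}\le m(1)\le Qd,\qquad p\nmid Qd .
\]
If $p=2$, then $Q$ and $d$ are odd, so $Q\ge7$ and $Qd\le Q(Q-1)/2<2^{Q-2}$. If $p\ge3$ and $Q\ge5$, then $Q(Q-1)<3^{Q-2}$. If $p\ge3$ and $Q=4$, then $m(1)\le6<p^2$.

There remains $Q=3$, $d=2$, $p\ge5$. Here $\bar G$ is generated by two conjugate involutions, so its centre is trivial. Thus $\bar G=S_3$ and $W$ is the permutation module. The braiding satisfies $c^3=\id$, so $\id+c$ is invertible and $\dim\B(W)(2)=9$. This gives $m=1+T+4T^2+\cdots$. The monomials above show that $\deg m\ge p-1\geq4$. So $m(1)\ge7>Qd$, a contradiction.
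\end{proof}

Fix a homogeneous basis $(x_j)$ of $V$ that consists of $\Gamma$-eigenvectors and contains $x_1,\dots,x_t$. Let $(q_{ij})$ be its braiding matrix. Call $H$ \emph{ordinary} if $q_{ij}q_{ji}=1$ for all $i\ne j$, and \emph{exceptional} otherwise. By (F3),
\begin{equation}\label{roots}
\parbox{0.8\textwidth}{the numbers $\ord q_\beta$, for distinct roots $\beta$, are square-free and pairwise coprime, and at most two roots have $q_\beta=1$.}
\end{equation}

\begin{pro}\label{edge}
If $H$ is exceptional, then $p=2$, $|G|$ is odd, and exactly one pair $\{i,j\}$ has $b=q_{ij}q_{ji}\neq1$. For this pair, $(q_{ii},q_{jj})$ is $(1,b^{-1})$ or $(1,1)$, up to order. All other $q_{ll}$ differ from $1$.
\end{pro}
\begin{proof}
Suppose $b=q_{ij}q_{ji}\ne1$, and put $a=q_{ii}$, $a'=q_{jj}$. With $m\ge1$ as in (F3), the roots $k\alpha_i+\alpha_j$ have labels $q_k=a^{k^2}b^ka'$ for $0\le k\le m$. In particular $\ord b$ is square-free.

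Suppose $b\in\langle a\rangle$. Then $a^mb=1$ and $q_k=q_{m-k}$, so $a'=q_m=1$ by \eqref{roots}. If $m=2$, then $q_1=a^{-1}$. If $m\ge3$, then $q_1=q_{m-1}=1$. Both contradict \eqref{roots}, so $m=1$.

Suppose $b\notin\langle a\rangle$. Then $m+1=N(a)$, and some prime $\ell$ divides $\ord b$ but not $\ord a$. The $\ell$-parts of two consecutive $q_k$ cannot both be trivial, while at most one $q_k$ has non-trivial $\ell$-part. So either $m=1$, or $m=2$, $\ell=2$ and $\ord a'$ is odd.

Thus one of the following holds at $i$:
\begin{itemize}
\item[(1)] $ab=1$ and $a'=1$;
\item[(2)] $a=-1$;
\item[(3)] $N(a)=3$, $b\in-\langle a\rangle$, $p\ne2$, and $\ord a'$ is odd.
\end{itemize}
The same holds at $j$, with $a$ and $a'$ exchanged. Case (3) at $i$ forces (3) at $j$. Then $p=3$, $a=a'=1$, $b=-1$ and $q_2=1$, against \eqref{roots}. Case (1) at $i$ forces (2) at $j$, and so $p=2$. Case (2) at both vertices gives $p=2$ by \eqref{roots}.

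In the surviving cases two of the roots $\alpha_i,\alpha_j,\alpha_i+\alpha_j$ have label $1$. The remaining claims follow from \eqref{roots} and $4\mid\dim R$.
\end{proof}

\begin{pro}\label{R}
If $H$ is ordinary, then $R^*$ is presented by the dual basis $(x_j^*)$ and the relations $[x_j^*,x_l^*]_c=0$ for $j\ne l$ and $(x_j^*)^{m_j}=0$. Here $m_j/N(q_{jj})$ is a power of $p$.
\end{pro}
\begin{proof}
By (F2), Proposition \ref{V} applies to the space of primitive elements of $R^*$. The element $[x_j^*,x_l^*]_c$ is primitive, with twist $q_{jj}q_{ll}$. If it were non-zero, either coprimality or the bound $\dim W\le2$ would fail. The nilpotency order $m_j$ has the stated form by the quantum binomial formula.

So the braided Hopf algebra with the stated presentation maps onto $R^*$. Its primitive elements of degree $>1$ are spanned by the powers $(x_j^*)^n$ with $n<m_j$ and $n/N(q_{jj})$ a power of $p$. These have twist $1$ and non-zero image. If $\dim W=2$, there are none. Otherwise their degrees are distinct. So the map is injective on primitive elements, and hence injective.
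\end{proof}

\section{Liftings of the exceptional diagrams}\label{secexc}
\begin{defi}\label{exc}
Let $p=2$, let $G$ have odd order, and let $t\ge1$. For $0\le i\le t$, let $x_i$ have central degree $g_i$ and character $\chi_i$, and put $q_{ij}=\chi_j(g_i)$. Assume that $q_{00}=1$, that $b=q_{01}q_{10}\ne1$, that $q_{ij}q_{ji}=1$ for all other pairs $i\neq j$, and that $q_{ii}\ne1$ for $i\ge2$. Assume also that $q_{11}=b^{-1}$ (type I) or $q_{11}=1$ (type II).

Put $y=[x_1,x_0]_c$. For $i\ge1$ put $r_i=x_i$, except that $r_1=y$ in type II. Let $\hat g_i$ and $\hat\chi_i$ be the degree and character of $r_i$, and let $n_i=\ord\hat\chi_i(\hat g_i)$. Choose $\mu_i\in\{0,1\}$, with $\mu_i=0$ unless $\hat\chi_i^{n_i}=\epsilon$ and $\hat g_i^{n_i}\ne1$.

Then $\mathfrak E$ is the quotient of $\K\langle x_0,\dots,x_t\rangle\#\K G$, with $x_i\in\Pp_{g_i}$, by the relations
\begin{gather*}
x_0^2=0,\qquad [x_1,y]_c=0\ \text{(type I)},\qquad x_1^2=0\ \text{(type II)},\\
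[x_i,x_j]_c=0\quad(i\ge2,\ j<i),\qquad r_i^{n_i}=\mu_i(1-\hat g_i^{n_i})\quad(i\ge1).
\end{gather*}
\end{defi}

\begin{thm}\label{excthm}
The algebra $\mathfrak E$ is a pointed Hopf algebra of dimension $4|G|\prod n_i$. The exceptional pointed Hopf algebras of cube-free dimension are exactly the algebras $\mathfrak E$ of cube-free dimension. Two of them are isomorphic if and only if their data $(G,g_i,\chi_i,\mu_i)$ agree up to a group isomorphism and a renumbering of the generators.
\end{thm}
\begin{proof}
Let $\wt B$ be the braided algebra defined by all the relations except the powers $r_i^{n_i}$. These relations are primitive. In both types $yx_0=q_{10}x_0y$.

In type I, $x_1y=q_{11}q_{10}yx_1$. This gives $y^2=q_{11}^{-1}y^2$, so $y^2=0$. Then $x_0,x_1$ generate an Ore extension, by $x_1$, of the four-dimensional algebra generated by $x_0,y$. In type II, $x_1y=q_{10}yx_1$, and $x_0,x_1$ generate an algebra of dimension $2$ in each positive degree. So in both types $\wt B$ has a PBW basis, with two generators of height $2$ and with $r_1,\dots,r_t$ of infinite height.

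Each $r_i^{n_i}$ is primitive. For $r_1=y$ this holds because the three summands of
\[
\Delta(y)=y\otimes1+(1+b)x_1\otimes x_0+1\otimes y
\]
$b$-commute and the middle one has square zero. Each $r_i^{n_i}$ also braided-commutes with all $x_j$; in type I, use $(\ad_cx_1)^{n_1}x_0=0$. So the last relations are given by normal skew-primitive elements. This proves the first claim.

Now let $H$ be exceptional, and number the basis of $V$ as in the definition, using Proposition \ref{edge}. Consider the relations with $\mu_i=0$ in $R^*$. Each is primitive once the preceding ones vanish. Its twist is either $1$, or has order not prime to some $n_i$. By (F2), statement \eqref{roots} applies to the primitive elements of $R^*$, so all these relations vanish. Hence $\dim R\le4\prod n_i\le\dim\B(V)$, and $R=\B(V)$.

Lift the $x_j$ to skew-primitive $G$-eigenvectors in $H$. The left side of each relation is a skew-primitive eigenvector once the preceding relations hold. We claim that it never has the degree and character of a generator.
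\begin{itemize}
\item For $x_0^2$, and for $x_1^2$ in type II, this would force $b=1$.
\item The twist $q_{11}^2$ of $[x_1,y]_c$ is not that of a generator.
\item For $[x_i,x_j]_c$, comparison of twists would force $x_0$ or $x_1$ to have trivial degree and character, so $b=1$.
\item The element $r_i^{n_i}$ has twist $1$ and trivial double braiding with both $x_0$ and $x_1$. No generator has these properties.
\end{itemize}
So each left side is a multiple of some $1-g$, and it vanishes unless its character is trivial. We first make the squares vanish by substitutions $x_j\mapsto x_j+\beta(1-g_j)$. The commutators then vanish because their twists are not $1$. Rescaling gives $\mu_i\in\{0,1\}$. Thus $H\cong\mathfrak E$.

Finally, the condition $x_j^2=0$ rules out further translations. So the generators are determined up to scalars and order, which gives the isomorphism criterion.
\end{proof}

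\section{Liftings of the ordinary diagrams}\label{secord}
We shall work in algebras that contain $G$ and elements $x_1,\dots,x_t$ with
\begin{equation}\label{xrel}
gx_i=\chi_i(g)x_ig\quad(g\in G),\qquad x_ix_j=\chi_j(g_i)x_jx_i\quad(i\ne j).
\end{equation}
Here $g_i$ is central in $G$, $q_i=\chi_i(g_i)$ has order $N_i>1$, and $\chi_i(g_j)\chi_j(g_i)=1$ for $i\neq j$. Put
\begin{gather*}
\gamma_i=g_i^{N_i},\qquad a_i=x_i\otimes1,\qquad b_i=g_i\otimes x_i,\qquad A_i=a_i^{N_i},\qquad B_i=b_i^{N_i},\\
\omega_i=\sum_{j=1}^{N_i-1}\frac{(-1)^{j-1}q_i^{-\binom j2}}{1-q_i^j}\,a_i^jb_i^{N_i-j}.
\end{gather*}
The element $\omega_i$ is a non-zero multiple of $\sum_j a_i^jb_i^{N_i-j}/\big((j)_{q_i}!\,(N_i-j)_{q_i}!\big)$. So it is a $\gamma_i$-cocycle whenever $\Delta(x_i)=a_i+b_i$. Comparing coefficients gives
\begin{equation}\label{om}
[\omega_i,a_i+b_i]=a_iB_i-A_ib_i,\qquad \omega_jm=\chi_i(\gamma_j)m\omega_j\quad(j\ne i,\ m=a_i,b_i).
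\end{equation}

\subsection{A canonical subalgebra}\label{canon}
Let $H$ be ordinary. Lift $x_i$ to the $q_i$-eigenvector of $g_i$ in $\Pp_{g_i}(H)$, which is unique up to a scalar. Then \eqref{xrel} holds. Indeed, $[x_i,x_j]_c$ is skew-primitive and its twist $q_iq_j\neq1$ does not occur in $V$.

Let $\Sigma_i$ be the subgroup of order $N_i$ of $\langle g_i\rangle$, and let $\Sigma=\prod\Sigma_i$. Define
\[
U=H^\Sigma,\qquad P_k=\Big\{y\in U:\partial_ky\in\sum_i\K\omega_i\Big\},\qquad L=\bigoplus_{k\in G}P_k/\K(1-k).
\]
For $y\in P_k$ write $\partial_ky=\sum\lambda_i(y)\omega_i$. Coassociativity forces $\lambda_i(y)=0$ unless $k=\gamma_i$. Conjugation gives $\lambda_i(gyg^{-1})=\chi_i(g)^{N_i}\lambda_i(y)$. The common kernel of the $\lambda_i$ on $L$ is $W$.

\begin{lem}\label{struct}
\begin{itemize}
\item[(a)] The monomials $x_1^{n_1}\cdots x_t^{n_t}$ with $n_i<N_i$ form a basis of $H$ over $U$ on either side, compatible with the coradical filtration. They generate the distinct $\Sigma$-eigenspaces. Moreover $\dim U=p^a|G|$ with $a\le2$.
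\item[(b)] The subalgebra generated by $G$ and the $P_k$ has dimension at least $p^{\dim L}|G|$. Hence $\dim L\le a$.
\item[(c)] If $\dim L\le1$, the classes of the $\omega_i$ span a subspace of codimension at most $\dim L$ in $\bigoplus_k\mathrm H^2_k(H)^\Sigma$.
\item[(d)] Let $r\in x_iU$ and $w\in U$ satisfy $\partial_{kg_i}r=wg_i\otimes x_i$. Then $r=\eta x_i$ and $w=\eta(1-k)$ for some $\eta\in\K$.
\end{itemize}
\end{lem}
\begin{proof}
(a) Let $\ell\mid N_i$ be a prime, so that $\ell^2\nmid|G|$. Identify the $\ell$-parts of $\Gamma$ and of its character group with $\F_\ell$, so that $(g_i,\chi_i)$ corresponds to $(1,1)$. Let another basis vector of $V$ correspond to $(\alpha,\beta)$. Its twist gives $\alpha\beta=0$, and its double braiding with $x_i$ gives $\alpha+\beta=0$. Hence $\Sigma_i$ fixes this vector. By Proposition \ref{R}, $R$ is a braided tensor product of truncated divided power algebras. So (a) holds in $\gr H$, and hence in $H$.

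(b) Let $y\in P_k$, and let $N_i$ be maximal subject to $\lambda_i(y)\ne0$. The leading term of $y$ lies in $R(N_i)$ and has coboundary $\lambda_i(y)\omega_i$. So $(x_i^*)^{N_i}\ne0$, and this leading term is a non-zero multiple of the divided power $x_i^{(N_i)}$. Complete a basis of $W$ to a homogeneous basis of $L$ in echelon form for the $\lambda_i$. The ordered monomials in it with exponents less than $p$ have linearly independent leading terms.

(c) By Proposition \ref{R}, the $\Sigma$-invariant minimal relations of $R^*$ are the $t+\dim W$ powers. The classes of the $\omega_i$ span a space of dimension $t-\dim(L/W)$. Now use \eqref{H2}.

(d) The cocycle condition gives $w\in\Pp_k(H)$. If $w\notin\K G$, the leading term of $r$ is an element of $R(2)$ with reduced coproduct $w\otimes x_i$. This contradicts the commutation relations of $R^*$. So $w=\eta(1-k)$ and $r-\eta x_i\in\Pp_{kg_i}(H)\cap x_iU$. This space is $0$ if $k\ne1$, and $\K x_i$ if $k=1$.
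\end{proof}

\subsection{The family $H(U,\D)$}
In general $U$ is not a subcoalgebra of $H$. We shall see that it becomes one of the following Hopf algebras when the terms involving the $x_i$ are deleted from the coproducts of its generators.

\begin{defi}\label{base}
A \emph{base} is one of the following algebras $U$, generated by a group $G$ and the elements shown.

\smallskip\noindent(B0) The group algebra $\K G$.

\smallskip\noindent(B1) Let $h$ be central in $G$, let $\psi$ be a character with $\psi(h)=1$, and let $\kappa\in\{0,1\}$. Let $f\colon G\to\K$ satisfy $f(gg')=\psi(g')f(g)+f(g')$, with $f=0$ if $h=1$ or $p\nmid|G|$. Assume
\[
\kappa(\psi^p-\psi)=0,\qquad(\kappa-f(h)^{p-1})(h-h^p)=0,\qquad(f^p-\kappa f)(1-h^p)=0 .
\]
There is one generator $u\in\Pp_h$, with $gug^{-1}=\psi(g)u+f(g)(1-h)$ and $u^p=\kappa u$.

\smallskip\noindent(B2) Let $p\nmid|G|$. Let $L$ be a Yetter--Drinfeld module with a basis $u_1,u_2$ of commuting degrees $h_1,h_2$, such that $h_j\cdot u_j=u_j$, $h_1\cdot u_2=\xi u_2$ and $h_2\cdot u_1=\xi^{-1}u_1$. If $L$ is not simple, which is always the case for $p=2$, the lines $\K u_j$ are taken to be submodules. The generators are $u_j\in\Pp_{h_j}$, conjugation by $G$ is given by $L$, and one of the following holds:
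\begin{itemize}
\item[(a)] $[u_1,u_2]_c=0$ and $u_j^p=F(u_j)$, where $F\colon L\to L$ is $p$-semilinear and $G$-equivariant, and $F(L_k)\subset L_{k^p}$;
\item[(b)] $[u_1,u_2]=1-h_1h_2\ne0$ and $u_j^p=0$, where $G$ fixes $u_1\otimes u_2-u_2\otimes u_1$;
\item[(c)] $[u_1,u_2]=u_2$, $u_1^p=u_1$ and $u_2^p=0$, where $h_1=1$ and $G$ fixes $u_1$;
\item[(d)] $[u_1,u_2]=u_2+1-h_2$, $u_1^p=u_1$ and $u_2^p=0$, where $h_1=1\ne h_2$ and $G$ acts trivially on $L$.
\end{itemize}

\smallskip\noindent(B3) Let $p\nmid|G|$, and let $U_1$ be of type (B1). Adjoin $v$ with $gvg^{-1}=\psi(g)^pv$, with $\partial_{h^p}v=C(u\otimes1,h\otimes u)$, and with one of the following:
\begin{itemize}
\item[(a)] $[v,u]=0$ and $v^p=\kappa v$;
\item[(b)] $[v,u]=0$ and $v^p=u$, where $\kappa=0$, $h^{p^2-1}=1$ and $\psi^{p^2-1}=\epsilon$;
\item[(c)] $[v,u]=d$ and $v^p=(1-d^{p-1})u$, where $d=1-h^{p+1}\ne0$, $\kappa=0$, $h^{p^2-1}=1$ and $\psi^{p+1}=\epsilon$.
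\end{itemize}

\smallskip
Let $P_k(U)$ be the span of $1-k$ and of those elements $u$, $u_j$ that have degree $k$. The \emph{generators of degree $k$} are the elements of $P_k(U)$, together with $v$ in type (B3) when $k=h^p$.
\end{defi}

Type (B1) is due to Scherotzke \cite{S}. For $G=1$, types (B2) and (B3) are due to X. Wang \cite{W}. Type (B2) with $L$ not simple, and part of type (B3), are in \cite{X1}.

The bases have dimensions $|G|$, $p|G|$, $p^2|G|$ and $p^2|G|$. Indeed, without the power relations one has an iterated Ore extension, extended by $G$. The power relations are normal in it, and their span is $G$-stable. In types (B1) and (B2) the commutator and power relations are skew-primitive, so these are Hopf algebras. For type (B3) see Proposition \ref{existB3}.

In type (B1) these checks rest on the following identities. Put $\wp(y)=y^p-\kappa y$, for any scalar $\kappa$ with $(\kappa-f(h)^{p-1})(h-h^p)=0$. Note that $f(h)\ne0$ forces $\psi=\epsilon$. Then \eqref{jac} and \eqref{adh} give
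\begin{equation}\label{wp}
\begin{gathered}
\wp(u\otimes1+h\otimes u)=\wp(u)\otimes1+h^p\otimes\wp(u),\\
\wp(u+\beta(1-h))=\wp(u)+\wp(\beta)(1-h^p),\\
g\wp(u)g^{-1}=\psi(g)^p\wp(u)+\kappa(\psi(g)^p-\psi(g))u+\wp(f(g))(1-h^p).
\end{gathered}
\end{equation}

\begin{defi}\label{datum}
A \emph{datum} over a base $U$ is a family $\D=(g_i,\eta_i,\lambda_i,z_i)_{1\le i\le t}$, with $t\ge0$. Here $g_i$ is central in $G$, $\eta_i\colon U\to\K$ is an algebra map, and the pairs $(g_i,\chi_i)$ with $\chi_i=\eta_i|_G$ satisfy the conditions stated after \eqref{xrel}. Further, $\lambda_i\in U^*$ and $z_i\in P_{\gamma_i}(U)$.

Put $C_i(y)=0$ for $y\in P_k(U)$, and $C_i(v)=C(u,\eta_i(u)+\lambda_i(u)z_i)$. We require the following for all $g\in G$ and all generators $y$, of degree $k$ say.
\begin{itemize}
\item[(D1)] $yg_i-\chi_i(k)g_iy=\big(\eta_i(y)(1-k)+2\lambda_i(y)z_i\big)g_i$, and $\lambda_i(y)=0$ unless $k=\gamma_i$.
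\item[(D2)] There are commuting algebra automorphisms $\sigma_i$ of $U$ with
\[
\sigma_i(g)=\chi_i(g)g,\qquad\sigma_i(y)=\chi_i(k)y+\eta_i(y)+\lambda_i(y)z_i+C_i(y).
\]
\item[(D3)] The form $\lambda_i$ is the upper right entry of a representation $\rho_i$ of $U$ with
\[
\rho_i(g)=\begin{pmatrix}\chi_i(g)^{N_i}&0\\0&1\end{pmatrix},\qquad
\rho_i(y)=\begin{pmatrix}(N_i)_{\chi_i(k)}\,\eta_i(y)&\lambda_i(y)\\0&0\end{pmatrix}.
\]
\item[(D4)] $\eta_j(z_i)=\lambda_j(z_i)=0$ for all $j$, and $wz_i=z_i\sigma_i^{N_i}(w)$ for all $w\in U$.
\end{itemize}
The algebra $H(U,\D)$ is generated by $U$ and $x_1,\dots,x_t$, with relations
\[
wx_i=x_i\sigma_i(w)\quad(w\in U),\qquad x_ix_j=\chi_j(g_i)x_jx_i\quad(i\neq j),\qquad x_i^{N_i}=z_i .
\]
The elements of $G$ are group-like, and the coproduct is given by
\[
\partial_{g_i}x_i=0,\qquad\partial_ky=\sum_i\lambda_i(y)\omega_i\quad(y\in P_k(U)),\qquad\partial_{h^p}v=\Omega+\sum_i\lambda_i(v)\omega_i .
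\]
The element $\Omega$ occurs only in type (B3), and is defined in \eqref{Omega}.
\end{defi}

Apart from $(g_i,\chi_i)$, each index $i$ carries at most seven scalars, and (D1)--(D4) are polynomial equations in these scalars. By (D2) and (D4), $H(U,\D)$ is the quotient of an iterated skew polynomial ring over $U$ by the normal elements $x_i^{N_i}-z_i$. Hence
\[
\dim H(U,\D)=N_1\cdots N_t\dim U .
\]

\subsection{The types (B0)--(B2)}
Work in an algebra where \eqref{xrel} holds, and put $z_i=x_i^{N_i}$. Call $y$ \emph{adapted of degree $k$}, with scalars $\eta_i(y)$ and $\lambda_i(y)$, if (D1) holds and $yx_i=x_i(\chi_i(k)y+\eta_i(y)+\lambda_i(y)z_i)$ for all $i$. Put
\[
Y=y\otimes1+k\otimes y,\qquad\wt Y=Y+\sum_i\lambda_i(y)\omega_i .
\]

\begin{lem}\label{comp}
Let $y,y'$ be adapted of degrees $k,k'$.
\begin{itemize}
\item[(a)] $\wt Y(a_i+b_i)=(a_i+b_i)\big(\chi_i(k)\wt Y+\eta_i(y)+\lambda_i(y)(A_i+B_i)\big)$.
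\item[(b)] $\wt Y^p=Y^p+\sum_i\eta_i(y)^{p-1}\lambda_i(y)\omega_i$.
\item[(c)] Let $\xi\in\K^\times$. Assume that $\chi_i(k)^{N_i}=\xi$ whenever $\lambda_i(y')\ne0$, and that $\chi_i(k')^{N_i}=\xi^{-1}$ whenever $\lambda_i(y)\ne0$. Then $\wt Y\wt Y'-\xi\wt Y'\wt Y$ equals
\[
YY'-\xi Y'Y+\sum_i\big((N_i)_{\chi_i(k)}\eta_i(y)\lambda_i(y')-\xi(N_i)_{\chi_i(k')}\eta_i(y')\lambda_i(y)\big)\omega_i .
\]
\end{itemize}
\end{lem}
\begin{proof}
Drop the index $i$, and write $\eta=\eta_i(y)$, $\lambda=\lambda_i(y)$. Note that $\chi(k)=1$ if $\lambda\ne0$. The hypotheses give
\begin{equation}\label{Yab}
Ya-\chi(k)aY=(\eta+\lambda A)a,\qquad Yb-\chi(k)bY=(\eta+2\lambda A+\lambda B)b .
\end{equation}
Together with \eqref{om}, this proves (a). It also gives
\[
Y\omega-\chi(k)^N\omega Y=(N)_{\chi(k)}\eta\,\omega+\lambda\omega^\sharp,
\]
where $\omega^\sharp$ does not depend on $y$. In (c) the terms $\omega^\sharp$ cancel, and the products $\omega_i\omega_j$ cancel by \eqref{om}. This proves (c).

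For (b), only the indices with $\lambda\ne0$ matter. Let $D$ be the derivation of the quantum plane $\K\langle a,b\rangle/(ba-qab)$ defined by the right sides of \eqref{Yab}. The monomials of degree divisible by $N$ span a commutative $D$-stable subalgebra. The images of these subalgebras for the different indices commute. So by \eqref{jac} it suffices to prove that
\[
\Theta=(\lambda\omega)^p+D^{p-1}(\lambda\omega)-\eta^{p-1}\lambda\omega
\]
vanishes in the quantum plane.

We use the following remark. If a derivation $\delta$ satisfies $\delta s=\alpha s+\beta s^{n+1}$, with $\alpha,\beta\in\K$ and $p\nmid n$, then $\delta^ps=\alpha^{p-1}\delta s$. This follows from \eqref{jac}, because $e_0=s\frac d{ds}$ and $e_n=s^{n+1}\frac d{ds}$ satisfy $[e_0,e_n]=ne_n$, $e_0^p=e_0$ and $e_n^p=0$.

We have $D(A+B)=N\eta(A+B)+N\lambda(A+B)^2$. So the derivation $D^p-\eta^{p-1}D$ kills $a$ and $A+B$, and hence $B=b^N$. It multiplies $b$ by a central element, so it is zero. By (a), the remark also applies to $\wt D=D+\lambda\ad\omega$ and $s=a+b$. Therefore $\ad\Theta=\wt D^p-\eta^{p-1}\wt D$ kills $a+b$.

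Now $\Theta$ is a combination of monomials $a^jb^l$ with $N\nmid j$. If one occurs, take $j$ minimal. Then $a^jb^{l+1}$ occurs in $[\Theta,a+b]$, since $1-q^j\neq0$. Hence $\Theta=0$.
\end{proof}

We shall use the lemma in the following form. Let $r$ be a defining relation of a base of type (B1) or (B2), viewed as a polynomial in adapted generators. Let $\lambda_i(r)$ be the upper right entry of its value on the matrices in (D3). Then
\begin{equation}\label{subst}
r(\wt Y)=r(Y)+\sum_i\lambda_i(r)\omega_i .
\end{equation}
For the conjugation relations this is clear. Once these hold for the matrices, they supply the hypothesis of (c), and the other relations are covered by (b) and (c).

\begin{pro}\label{existB2}
If $U$ has type (B0), (B1) or (B2), then $H(U,\D)$ is a pointed Hopf algebra with group $G$. If its dimension is cube-free, then it is ordinary, and $x_i$, $U$, $P_k(U)$ are the objects $x_i$, $U$, $P_k$ of \S\ref{canon}.
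\end{pro}
\begin{proof}
The coproduct respects the relations of $U$ by \eqref{subst} and (D3). It respects the other relations by Lemma \ref{comp}(a) and (D4). It is coassociative because the $\omega_i$ are cocycles. The bialgebra is generated by a pointed subcoalgebra with group-likes $G$, so it is a pointed Hopf algebra with group $G$.

Assume that the dimension is cube-free. The part of the index prime to $p$ is $\prod N_i$, so the $x_i$ account for all eigenvalues $\ne1$ of $\theta$. By (D1) and (D4), $g_i$ has the single eigenvalue $\chi_i(k)^{-1}$ on $P_k(U)/\K(1-k)$. The argument of Lemma \ref{struct}(a) now shows that $\Sigma$ fixes $U$. Hence $U=H^\Sigma$.

Suppose that the algebra is exceptional. Then it has type I, and $U$ has a generator $y\in P_k(U)$ outside $\K G$. If $y$ is skew-primitive, it has twist $1$ and trivial double braiding with every $x_i$. If not, its leading term shows that some $(x_i^*)^{N_i}$ is non-zero. Both contradict Section \ref{secexc}. So the algebra is ordinary, and $P_k=P_k(U)$ by Lemma \ref{struct}(b).
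\end{proof}

\begin{pro}\label{Kpart}
Let $H$ be ordinary, and let $K$ be the Hopf subalgebra generated by $G$, the $x_i$ and the $P_k$. Then $K\cong H(U_0,\D)$, where $U_0$ has type (B0), (B1) or (B2) according as $\dim L$ is $0$, $1$ or $2$.
\end{pro}
\begin{proof}
By Lemma \ref{struct}(a), the rule $wx_i=x_i\sigma_i(w)$ defines commuting automorphisms of $U$. Put $\eta_i=\epsilon\sigma_i$ and $z_i=x_i^{N_i}\in\Pp_{\gamma_i}(H)$. Then (D4) is immediate. For $y\in P_k$, formula \eqref{om} gives
\begin{equation}\label{commx}
\partial_{kg_i}\big(yx_i-\chi_i(k)x_iy-\lambda_i(y)x_iz_i\big)=\big(yg_i-\chi_i(k)g_iy-2\lambda_i(y)z_ig_i\big)\otimes x_i .
\end{equation}
By Lemma \ref{struct}(d), $y$ is adapted. This gives (D1) and (D2).

Let $U_0$ be generated by $G$ and the $P_k$. We show that suitable generators satisfy the relations of a base. Lemma \ref{struct}(b) then identifies $U_0$ with that base. Condition (D3) follows too: the diagonal entries of $\rho_i$ are $\epsilon\sigma_i^{N_i}$ and $\epsilon$, and the remaining entry is handled by \eqref{subst}.

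The quotient $L/W$ embeds in a sum of lines of degree $\gamma_i$ and character $\chi_i^{N_i}$. Also $p\nmid|G|$ if $\dim L=2$. So $L$ has trivial twist and trivial double braiding.

\emph{Case $\dim L=1$.} Choose $u\in P_h\setminus\K G$, and take it to be an eigenvector if $p\nmid|G|$. Conjugation defines $\psi$ and $f$. By Lemma \ref{comp}(b) and \eqref{wp}, $u^p-f(h)^{p-1}u\in P_{h^p}$. So $u^p=\kappa u+\beta(1-h^p)$, with $\kappa=f(h)^{p-1}$ unless $h^p=h$. By \eqref{wp}, a translation and a rescaling give $\beta=0$ and $\kappa\in\{0,1\}$. The last identity in \eqref{wp} then gives the remaining conditions of (B1).

\emph{Case $\dim L=2$.} Realize $L$ as a graded $G$-stable subspace of $\bigoplus P_k$, with a basis as in (B2). By Lemma \ref{comp},
\[
[u_1,u_2]_c=w+\alpha(1-h_1h_2),\qquad u_j^p=F(u_j)+\beta(u_j)(1-h_j^p),
\]
with $w,F(u_j)\in L$ and $\alpha,\beta(u_j)\in\K$. We take $\beta(u_j)=0$ if $h_j=1$.

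Suppose the bracket is zero. Then $F$ and $\beta$ extend to $p$-semilinear equivariant maps. An invariant form $\phi\in L^*$ gives new generators $u_j+\phi(u_j)(1-h_j)$ and changes $\beta$ by $\phi^p-\phi F$. The additive map $\phi\mapsto\phi^p-\phi F$ has finite kernel, so it is onto the invariant semilinear forms. Thus we may take $\beta=0$, which is (a).

Suppose $w=0$ and the bracket is non-zero. Then $G$ fixes the bracket, so $\xi=1$. The $u_j^p$ commute with $L$, so $F=0$. Translation removes $\beta$ as before; for $p=2$ one treats the two lines separately. Rescaling gives (b).

Suppose $w\ne0$. Then $\K w$ is a submodule, and we may choose the basis with $w=u_2$. So $h_1=1$ and $G$ fixes $u_1$. The elements $u_1^p-u_1$ and $u_2^p$ commute with $L$, so they lie in $\K G$. Translating and rescaling $u_2$ gives (c) or (d).
\end{proof}

\subsection{The type (B3)}
In this subsection $K=H(U_1,\D)$ has cube-free dimension, $U_1$ has type (B1), and $p\nmid|G|$. Let $J$ be the set of indices $i$ with $(\eta_i(u),\lambda_i(u))\ne(0,0)$.

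\begin{lem}\label{J}
For all $i$,
\[
\chi_i(h)\psi(g_i)=1,\qquad\eta_i(u)^p=\kappa\eta_i(u),\qquad(\eta_i(u)^{p-1}-\kappa)\lambda_i(u)=0 .
\]
If $J\ne\emptyset$, then all $z_j$ lie in $\K G$, and one of the following holds for all $i\in J$:
\begin{itemize}
\item[(1)] $\kappa=0$, $\eta_i(u)=0$ and $z_i=0$;
\item[(2)] $\kappa=1$, $\psi=\epsilon$, $h=1$, $\eta_i(u)\ne0$ and $z_i=0$;
\item[(3)] $\kappa=1$, $\psi=\epsilon$, $\ord h=2$, $\eta_i(u)\ne0$ and $2\lambda_i(u)z_i=\eta_i(u)(h-1)$.
\end{itemize}
\end{lem}
\begin{proof}
The second and third identities come from $u^p=\kappa u$. Since $\lambda_i(z_i)=0$, we have $\lambda_i(u)z_i\in\K G$. So (D1) gives the first identity, and also $\eta_i(u)(1-h)+2\lambda_i(u)z_i=0$.

If $\eta_i(u)\ne0$, then $\psi=\epsilon$. So $\chi_i(h)=1$ for every $i\in J$, and then $\eta_i(z_j)=\lambda_i(z_j)=0$ forces $z_j\in\K G$. For $i\in J$, condition (D4) gives $z_i(\eta_i(u)+\lambda_i(u)z_i)=0$. If $z_i\ne0$, it follows that $\lambda_i(u)\ne0$, $z_i=\mu(1-h)$, $\eta_i(u)=-2\lambda_i(u)\mu$ and $1-h^2=0$. Then $p$ is odd and (3) holds. If $z_i=0$, then (1) or (2) holds.
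\end{proof}

We now define $\Omega$. Let $\mathcal O$ be the ring of Witt vectors of $\K$. Replace the characters and the scalars $\eta_i(u),\lambda_i(u)$ by their Teichm\"uller lifts. For $i\in J$, lift $z_i$ by the equations of Lemma \ref{J}. Let $\wt K$ be the $\mathcal O$-algebra with the presentation of $K$, omitting $u^p=\kappa u$ and omitting $x_i^{N_i}=z_i$ for $i\notin J$. It is free over $\mathcal O$. It is a bialgebra by Lemma \ref{comp}(a), whose proof is valid over $\mathcal O$.

By Lemmas \ref{comp}(b) and \ref{J}, $u^p-\kappa u$ is skew-primitive modulo $p$. Put $v_0=(u^p-\kappa u)/p\in\wt K[1/p]$. Then $\partial_{h^p}v_0$ lies in $\wt K\otimes\wt K$, and we define
\begin{equation}\label{Omega}
\Omega=\text{the image of }\partial_{h^p}v_0\text{ in }K\otimes K .
\end{equation}
It is an $h^p$-cocycle and a $G$-eigenvector of character $\psi^p$. If all $\eta_i(u)$ vanish, then simply
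\begin{equation}\label{Omega0}
\Omega=C\big(u\otimes1,\ h\otimes u,\ \lambda_1(u)\omega_1,\dots,\lambda_t(u)\omega_t\big).
\end{equation}

In every case $\Omega$ has non-zero terms of total degree $p$ in $u$. No element of $\partial_{h^p}U_1+\sum\K\omega_i$ has such terms. By Lemma \ref{struct}(c),
\begin{equation}\label{span}
\text{the class of $\Omega$ spans a complement to the classes of the $\omega_i$ in }\bigoplus\nolimits_k\mathrm H_k^2(K)^\Sigma .
\end{equation}

For $i\in J$ we have $\eta_i(u)+\lambda_i(u)z_i=\eta_i(u)e$, where $e$ is the idempotent $1$ or $(1+h)/2$. It follows that $v_0x_i=x_i(\chi_i(h^p)v_0+C_i(v))$ for all $i$. Applying $\Delta$ gives
\begin{equation}\label{Omx}
\Omega\Delta(x_i)-\chi_i(h^p)\Delta(x_i)\Omega=\partial_{h^pg_i}\big(x_iC_i(v)\big).
\end{equation}

\begin{lem}\label{witt}
Let $E\supset K$ be a bialgebra. Let $v\in E$ satisfy $gvg^{-1}=\psi(g)^pv$ and $\partial_{h^p}v=\Omega+\sum\lambda_i'\omega_i$. Assume that $v$ satisfies (D1) with scalars $\eta_i',\lambda_i'$, and that
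\[
vx_i=x_i\big(\chi_i(h^p)v+\eta_i'+\lambda_i'z_i+C_i(v)\big).
\]
\begin{itemize}
\item[(a)] $\partial_{h^{p+1}}[v,u]=\sum_iN_i\big(\eta_i'\lambda_i(u)-\eta_i(u)\lambda_i'\big)\omega_i$.
\item[(b)] Suppose that $[v,u]=\alpha u+d$ with $d\in\K(1-h^{p+1})$, where $\alpha=0$ if $h\ne1$, and $[v,u]=0$ if $\kappa=1$. Then
\[
\partial_{h^{p^2}}(v^p-\kappa v+d^{p-1}u)=\sum_i(\eta_i'^{\,p-1}-\kappa)\lambda_i'\omega_i .
\]
\end{itemize}
\end{lem}
\begin{proof}
Put $Y=v\otimes1+h^p\otimes v$ and $\omega'=\sum\lambda_i'\omega_i$.

(a) The left side equals $\sum\lambda_i(u)[Y,\omega_i]+[\Omega+\omega',\Delta u]$. Each $[Y,\omega_i]$ that occurs depends linearly on $[v,x_i]$ and $[v,g_i]$. Since $[v_0,u]=0$, the contribution of the terms $C_i(v)$ cancels $[\Omega,\Delta u]$. What remains is computed in Lemma \ref{comp}(c), with $\xi=1$.

(b) Assume first that all $\eta_i(u)$ vanish. Then $v$ is adapted. The arguments in \eqref{Omega0} commute with each other and with $\omega'$. For $i\in J$ we have $\omega_i^2=0$ and $[Y,\omega_i]=N_i\eta_i'\omega_i$. Hence $\Omega^p=\kappa\Omega$, and differentiating \eqref{Omega0} gives $[\Delta v,\Omega]=\partial_{h^{2p}}(u^{p-1}[v,u])$. Also $[\Delta v,\partial_kw]=\partial_{kh^p}[v,w]$ for $w\in\K[u,h]$ and $k\in\langle h\rangle$. Therefore
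\[
(\ad\Delta v)^{p-1}\Omega=\partial_{h^{p^2}}\big((\ad v)^{p-2}(u^{p-1}[v,u])\big)=-\partial_{h^{p^2}}(d^{p-1}u).
\]
The claim follows from \eqref{jac}, applied to $Y+\omega'$ and $\Omega$, and Lemma \ref{comp}(b).

Now assume (2) or (3) of Lemma \ref{J}. Then $h$ is central in $K$, and $\ad v$ is a derivation of $K$ that kills $U_1$. Put $\Theta=\partial_h(v^p-v)$. By Jacobson's formula, $\Theta$ is a universal polynomial in the elements $(\ad Y)^j(\Omega+\omega')$. So it lies in $K\otimes K$, and it can be computed modulo $(\ad v)$-stable ideals. By \eqref{span},
\[
\Theta=c_0\Omega+\sum_{\gamma_i=h} c_i\omega_i+\partial_hr,\qquad r=\sum_gg\,r_g(u),\quad\deg r_g<p .
\]
Let $\pi$ be the quotient map of $K$ by $h-1$ and the $x_i$ with $\gamma_i=h$. Then $\pi\otimes\id$ sends $\Omega+\omega'$ to $C(u\otimes1,1\otimes u)$. This element equals its $p$-th power and is killed by $\ad Y$. Hence $(\pi\otimes\id)\Theta=0$.

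The terms of degree $p$ in $u$ give $c_0=0$. Then $(\pi\otimes\id)\Delta r=\pi(r)\otimes1+1\otimes r$. Comparing group elements in the second factor shows that $r_g$ is constant for $g\ne1$, that it vanishes for $g\notin\{1,h\}$, and finally that $r\in\K u+\K(1-h)$. So, after changing the $c_i$, we have $\Theta=\sum c_i\omega_i$.

We compute $c_i$ modulo $h-1$. For $i\notin J$, factor out also the $x_j$ with $j\in J$. The first case then applies and gives the stated value. For $i\in J$ we have $[v^p-v,x_i]=(\eta_i'^{\,p}-\eta_i')x_i$, because $C_i(v)^p=C_i(v)$. So $[\Delta(v^p-v),\Delta u]=0$ gives
\[
\eta_i(u)c_i=(\eta_i'^{\,p}-\eta_i')\lambda_i(u).
\]
By (a), $\eta_i'\lambda_i(u)=\eta_i(u)\lambda_i'$. Since $\eta_i(u)\neq0$, we get $c_i=(\eta_i'^{\,p-1}-1)\lambda_i'$.
\end{proof}

\begin{pro}\label{existB3}
The conclusions of Proposition \ref{existB2} hold for type (B3) when the dimension is cube-free.
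\end{pro}
\begin{proof}
Let $K=H(U_1,\D|_{U_1})$. Adjoin $v$ to $K$, subject only to its relations with $G$ and the $x_i$. By \eqref{Omx} and the computation in Lemma \ref{comp}(a), the result is a bialgebra. It contains $K$, because it maps onto the algebra $H(U,\D)$.

By Lemma \ref{witt}(a) and (D3), the relation for $[v,u]$ is skew-primitive. In the quotient, the relation for $v^p$ is skew-primitive by Lemma \ref{witt}(b) and (D3). So $H(U,\D)$ is a bialgebra. The rest of the earlier proof applies, except for the equality $P_k=P_k(U)$.

For this, let $y=\sum_{j\le n}w_jv^j\in P_k$, with $w_j\in U_1$, $w_n\neq0$ and $0<n<p$. The terms of $\partial_ky$ of total degree $n$ in $v$ must vanish. This forces $n=1$, $w_1\in\K$ and $k=h^p$, which contradicts \eqref{span}. So $P_k\subset U_1$, and Proposition \ref{existB2} applies.
\end{proof}

\subsection{Classification results}
\begin{thm}\label{complete}
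Every ordinary pointed Hopf algebra $H$ of cube-free dimension is isomorphic to some $H(U,\D)$.
\end{thm}
\begin{proof}
Let $K$ be as in Proposition \ref{Kpart}, and assume $K\ne H$. Then $\dim L\le1$. Take $n$ minimal with $H_n\not\subset K$. By the Taft--Wilson theorem \cite[Theorem 5.4.1]{M}, there are $y\in H_n\setminus K$ and $k\in G$ with $\partial_ky\in K\otimes K$. By Lemma \ref{struct}(a), $H_n\subset K+U$. Averaging over $\Sigma$, we may therefore assume $y\in U$.

The class of $\partial_ky$ in $\mathrm H_k^2(K)$ is not a combination of the $\omega_i$, for otherwise $y\in K+P_k=K$. By Lemma \ref{struct}(c), $\dim L=1$. Hence $\dim U=p^2|G|$ and $p\nmid|G|$. By \eqref{span} we obtain $v\in U\setminus K$ with $\partial_{h^p}v=\Omega+\sum\lambda_i'\omega_i$. Projecting to the $\psi^p$-eigenspace, we may assume $gvg^{-1}=\psi(g)^pv$.

By \eqref{Omx}, identity \eqref{commx} holds for $v$ once $x_iC_i(v)$ is subtracted inside the left side. Lemma \ref{struct}(d) then gives the hypotheses of Lemma \ref{witt}. So $[v,u]=\alpha u+d$ lies in $P_{h^{p+1}}$, and in particular commutes with $u$. If $\kappa=1$, this gives $[v,u]=[v,u^p]=0$. By Lemma \ref{witt}(b),
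\[
v^p-\kappa v+d^{p-1}u=\tau u+\beta(1-h^{p^2}).
\]
Here $\tau=0$ unless $h^{p^2}=h$ and $\psi^{p^2}=\psi$, and $\beta=0$ unless $\psi=\epsilon$. Commutators with $u$ and with $v$ give $\alpha=0$ and $d^p=\tau d$.

Adding an element of $P_{h^p}$ to $v$ removes $\beta$, and also removes $\tau$ if $\kappa=1$. A rescaling $(u,v)\mapsto(su,s^pv)$ then gives one of the cases of (B3). By (F1), $K$ and $v$ generate $H$. Comparing dimensions, $U$ is this base.

Conditions (D1), (D2) and (D4) have already been obtained. In (D3), the diagonal entries respect the relations because $\eta_i(u),\eta_i(v)\in\F_p$, and these vanish unless $\kappa=1$ and $\psi=\epsilon$. The upper right entry respects them by Lemma \ref{witt}.
\end{proof}

\begin{thm}\label{iso}
In cube-free dimension, $H(U,\D)\cong H(U',\D')$ if and only if $t=t'$ and, after renumbering, there are a Hopf algebra isomorphism $\phi\colon U\to U'$ and scalars $\tau_i\in\K^\times$ with
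\[
\phi(g_i)=g_i',\qquad\eta_i'\phi=\eta_i,\qquad\lambda_i'\phi=\tau_i\lambda_i,\qquad\phi(z_i)=\tau_iz_i' .
\]
\end{thm}
\begin{proof}
By Propositions \ref{existB2} and \ref{existB3}, the Hopf algebra $H=H(U,\D)$ determines $G$, the algebra $U$, the spaces $P_k$ and the lines $\K x_i$. Once the $x_i$ are chosen, it determines $\eta_i$, $z_i$ and $\lambda_i|_{P_k}$. Replacing $x_i$ by $sx_i$ multiplies $z_i$ by $s^{N_i}$ and $\lambda_i$ by $s^{-N_i}$, and leaves $\Omega$ unchanged. This proves the theorem for types (B0)--(B2).

In type (B3) we must also compare the possible choices $(u',v')$ of generators. Both for $H$ and for the Hopf algebra $U$, we have $u'=\alpha u+\beta(1-h)$. Here $\alpha,\beta\in\F_p$ if $\kappa=1$. We may take $\beta=0$ unless $\kappa=1$, $\psi=\epsilon$ and $h\ne1$, in which case $p$ is odd. With Teichm\"uller lifts, $v_0'=\alpha^pv_0+\varphi$, where $\varphi=C(\alpha u,\beta,-\beta h)$. So, for either coproduct, $\Delta(v')$ has the prescribed form exactly when
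\begin{equation}\label{frame}
v'\in\alpha^pv+\varphi+P_{h^p}.
\end{equation}
Thus $H$ and $U$ admit the same pairs $(u',v')$, and all of these define the same coproduct on $U$. The element $\varphi$ is zero or is a multiple of $1-h$ with $\chi_i(h)=1$, so $\eta_i(\varphi)=0$ and $\rho_i(\varphi)=0$. Hence all these pairs also define the same forms $\lambda_i$. This gives both implications.
\end{proof}

\section{Main results}\label{secmain}
\subsection{Pointed Hopf algebras of cube-free dimension}
\begin{thm}\label{main}
Let $n$ be cube-free. The pointed Hopf algebras of dimension $n$ over $\K$ are the algebras $H(U,\D)$ with $N_1\cdots N_t\dim U=n$ and, if $p=2$, the algebras $\mathfrak E$ with $4|G|\prod n_i=n$. The two families are disjoint. Isomorphisms within them are given by Theorems \ref{iso} and \ref{excthm}.
\end{thm}
\begin{proof}
Combine Theorems \ref{excthm}, \ref{complete} and \ref{iso} with Propositions \ref{existB2} and \ref{existB3}.
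\end{proof}

The isomorphisms between bases are explicit. They are the algebra isomorphisms that restrict to a group isomorphism, match the spaces $P_k$, and in type (B3) satisfy \eqref{frame}. In type (B1) they are the substitutions $u\mapsto\alpha u+\beta(1-h)$ that respect the relations. A base of type (B2) is determined by its case and by $(G,L)$, together with $F$ in case (a). A base of type (B3) is determined by its case and by $(G,h,\psi,\kappa)$.

\begin{cor}
Let $m$ be square-free and prime to $p$. The pointed Hopf algebras of dimension $p^2m$, with arbitrary coradical, are exactly the bases of that dimension.
\end{cor}
\begin{proof}
The numbers $N_i^2$ and $n_i^2$ are prime to $p$ and divide the dimension. So $t=0$, and $\mathfrak E$ does not occur.
\end{proof}

\begin{rmk}\label{missing}
In \cite[\S5.1]{X1}, the relation $v^p=u$ with non-trivial $(h,\psi)$ is allowed only when $q\mid p-1$. Case (b) of (B3) needs only $q\mid p^2-1$. So for each odd prime $q\mid p+1$ there are two further classes of dimension $p^2q$ that are not generated in degree one. For example, take $p=2$ and $\K[v]/(v^4)$, with $\Delta(v)=v\otimes1+1\otimes v+v^2\otimes v^2$. The group $\Z_3$ acts by Hopf automorphisms that scale $v$, and the smash product has dimension $12$.
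\end{rmk}

\subsection{Finiteness}
\begin{thm}\label{finite}
Let $p\mid n$. The pointed Hopf algebras of dimension $n$ form finitely many isomorphism classes if and only if $n$ has none of the divisors listed in Theorem \ref{B}.
\end{thm}
\begin{proof}
Suppose that $n$ has none of these divisors. Then $n$ is cube-free, and $\mathfrak E$ does not occur.

There are finitely many bases. In type (B1) with $\kappa=1$, the function $f$ takes values in $\F_p$. When $\ord h=p$, this is because $f$ is a homomorphism with $f(h)\in\F_p^\times$ and $p^2\nmid|G|$. If $\kappa=0$ and $f\ne0$, then $f$ vanishes on the Sylow $p$-subgroup $\langle h\rangle$. So $f$ is a coboundary, and a translation removes it. In case (a) of (B2), $F$ is normalized by rescaling unless $L$ is a sum of two isomorphic lines. In that case $F$ is one of the four types of $p$-semilinear maps of a plane \cite[Proposition A.3]{W}. The other bases have no continuous parameters.

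Now let $t\ge1$. Then $p^2\nmid n$. If $U=\K G$, then $z_i\in\{0,1-\gamma_i\}$ after rescaling. Otherwise $U$ has type (B1), $p\nmid|G|$, and $\eta_i(u)\in\F_p$. If $\lambda_i(u)\ne0$, scale it to $1$; then Lemma \ref{J} determines $z_i$. If $\lambda_i(u)=0$, scale $z_i$ to $0$, $u$, $1-\gamma_i$, or $u+\mu_i(1-h)$ with $\mu_i\ne0$.

In the last case $h=\gamma_i\ne1$ has order prime to $pN_i$. If $\kappa=1$, this order divides $p-1$, and $n$ has an excluded divisor $pq^2r$. If $\kappa=0$ and there are two such indices, $n$ has a divisor $pq^2r^2s$. If $\kappa=0$ and there is only one, rescaling $u$ gives $\mu_i=1$. So there are finitely many classes.

For the converse we give, for each listed divisor, a family with parameter $\tau\in\K$.
\begin{itemize}
\item[(1)] \emph{Dimension $p^3$.} Take (B1) with $G=\langle h,k\rangle\cong\Z_p^2$, $\psi=\epsilon$, $\kappa=1$, $f(h)=1$ and $f(k)=\tau$.
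\item[(2)] \emph{Dimension $p^2q^2$.} Take $G=\langle g_1\rangle\cong\Z_q$, central primitive elements $u_j=u_j^p$ for $j=1,2$, and $x_1^q=u_1+\tau u_2$.
\item[(3)] \emph{Dimension $pq^2r$, with $r\mid p-1$.} Take $G=\langle g_1\rangle\cong\Z_{qr}$, $h=g_1^q$, a central element $u=u^p$ of degree $h$, and $x_1^q=u+\tau(1-h)$. Here we allow $r=q$, which covers dimension $8p$.
\item[(4)] \emph{Dimension $pq^2r^2s$.} Take $G=\langle g_1,g_2\rangle\cong\Z_{qrs}$ with $g_1^q=g_2^r=h$ of order $s$. Take a central element $u$ of degree $h$ with $u^p=0$, and put $x_1^q=u+(1-h)$, $x_2^r=u+\tau(1-h)$.
\item[(5)] \emph{Dimension $pq^3$, with $q$ odd.} Let $g$ and $\zeta\in\K$ have order $q$. Take $x,y\in\Pp_g$ with $gx=\zeta xg$, $gy=\zeta^{-1}yg$ and $xy-\zeta^{-1}yx=1-g^2$. This form of $U_\zeta(\mathfrak{sl}_2)$ has the usual PBW basis, and $x^q,y^q$ are central and primitive. Impose $x^{pq}=x^q$ and $y^q=\tau x^q$.
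\end{itemize}
Families (2)--(4) exist by Proposition \ref{existB2}, with all $\lambda_i=0$. By Lemma \ref{div}, the displayed generators span the infinitesimal braiding in every family.

Consider an isomorphism between the members with parameters $\tau$ and $\tau'$ that is the identity on $G$. In (1) and (4) it forces $\tau'=\tau$. In (2) it acts on $u_1,u_2$ through $\mathrm{GL}_2(\F_p)$. In (3) it sends $u$ to $\alpha u+\beta(1-h)$ with $\alpha,\beta\in\F_p$. In (5) it sends $(x,y)$ to $(\alpha x,\alpha^{-1}y)$ with $\alpha^q\in\F_p$. So in each case $\tau$ leaves only finitely many possibilities for $\tau'$. Since $G$ has finitely many automorphisms, each family contains infinitely many isomorphism classes.

The same argument applies after tensoring with a group algebra. This covers all multiples of the listed divisors.
\end{proof}

\begin{thebibliography}{WZZ}
\bibitem[AS1]{AS1} N. Andruskiewitsch and H.-J. Schneider, \emph{Lifting of quantum linear spaces and pointed Hopf algebras of order $p^3$}, J. Algebra \textbf{209} (1998), 658--691.
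\bibitem[AS2]{AS2} N. Andruskiewitsch and H.-J. Schneider, \emph{Pointed Hopf algebras}, in: New directions in Hopf algebras, MSRI Publ. \textbf{43}, Cambridge Univ. Press, 2002, 1--68.
\bibitem[G]{G} M. Gra\~na, \emph{A freeness theorem for Nichols algebras}, J. Algebra \textbf{231} (2000), 235--257.
\bibitem[J]{J} N. Jacobson, \emph{Lie Algebras}, Dover, New York, 1979.
\bibitem[KSZ]{KSZ} Y. Kashina, Y. Sommerh\"auser and Y. Zhu, \emph{On higher Frobenius--Schur indicators}, Mem. Amer. Math. Soc. \textbf{181} (2006), no. 855.
\bibitem[Kh]{Kh} V. K. Kharchenko, \emph{A quantum analog of the Poincar\'e--Birkhoff--Witt theorem}, Algebra and Logic \textbf{38} (1999), 259--276.
\bibitem[KR]{KR} L. Krop and D. E. Radford, \emph{Finite-dimensional Hopf algebras of rank one in characteristic zero}, J. Algebra \textbf{302} (2006), 214--230.
\bibitem[L]{L} A. Lochmann, \emph{Divisibility relations for the dimensions and Hilbert series of Nichols algebras of non-abelian group type}, preprint.
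\bibitem[M]{M} S. Montgomery, \emph{Hopf Algebras and Their Actions on Rings}, CBMS Regional Conf. Ser. Math. \textbf{82}, Amer. Math. Soc., 1993.
\bibitem[NW]{NW} V. C. Nguyen and X. Wang, \emph{Pointed $p^3$-dimensional Hopf algebras in positive characteristic}, Algebra Colloq. \textbf{25} (2018), 399--436.
\bibitem[NZ]{NZ} W. D. Nichols and M. B. Zoeller, \emph{A Hopf algebra freeness theorem}, Amer. J. Math. \textbf{111} (1989), 381--385.
\bibitem[P]{P} A. N. Panov, \emph{Ore extensions of Hopf algebras}, Math. Notes \textbf{74} (2003), 401--410.
\bibitem[S]{S} S. Scherotzke, \emph{Classification of pointed rank one Hopf algebras}, J. Algebra \textbf{319} (2008), 2889--2912.
\bibitem[SO]{SO} D. \c Stefan and F. Van Oystaeyen, \emph{Hochschild cohomology and the coradical filtration of pointed coalgebras: applications}, J. Algebra \textbf{210} (1998), 535--556.
\bibitem[WZZ]{WZZ} D.-G. Wang, J. J. Zhang and G. Zhuang, \emph{Primitive cohomology of Hopf algebras}, J. Algebra \textbf{464} (2016), 36--96.
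\bibitem[WH]{WH} J. Wang and I. Heckenberger, \emph{Rank 2 Nichols algebras of diagonal type over fields of positive characteristic}, SIGMA \textbf{11} (2015), 011.
\bibitem[WW]{WW} L. Wang and X. Wang, \emph{Classification of pointed Hopf algebras of dimension $p^2$ over any algebraically closed field}, Algebr. Represent. Theory \textbf{17} (2014), 1267--1276.
\bibitem[W]{W} X. Wang, \emph{Connected Hopf algebras of dimension $p^2$}, J. Algebra \textbf{391} (2013), 93--113.
\bibitem[X1]{X1} R. Xiong, \emph{Pointed Hopf algebras of dimension $p^2q$ in characteristic $p$}, arXiv:1705.00339.
\bibitem[X2]{X2} R. Xiong, \emph{A $q$-Weyl freeness principle for Nichols algebras and pointed Hopf algebras of square-free dimension}, arXiv:2609.29853.
\bibitem[X3]{X3} R. Xiong, \emph{Normalized quadratic extensions of pointed Hopf algebras}, arXiv:2609.11622.
\end{thebibliography}
\end{document}
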